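\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[margin=2.0cm]{geometry}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\title{An elementary proof of the local\\
$p$-Brunn-Minkowski inequalities for intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bianchini, Colesanti, Pagnini and Roncoroni showed that the intrinsic volumes $V_k$, $2\le k\le n$, satisfy the $p$-Brunn-Minkowski inequality, $0\le p<1$, when one body is the unit ball and the other is origin symmetric and $C^2$-close to it. We give a short proof of this theorem, equality cases included. The proof averages a one-variable estimate for the radial function of a projection, and needs neither curvature functions nor a second variation. With one further step, it covers all origin symmetric bodies close to the ball in the Hausdorff metric.
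\end{abstract}

\bigskip

\noindent\textbf{\textit{Keywords}} Log-Brunn-Minkowski inequality, intrinsic volumes, Kubota's formula

\medskip

\noindent\textbf{\textit{2020 Mathematics Subject Classification}} 52A40, 52A20 (primary); 52A22 (secondary)

\section{Introduction}

By the Brunn-Minkowski inequality, the $n$-th root of the volume is concave under Minkowski combinations of convex bodies in $\R^n$. More generally, the $k$-th intrinsic volume $V_k$, $1\le k\le n$, satisfies
$$
V_k((1-t)K_0+tK_1)^{1/k}\ge(1-t)V_k(K_0)^{1/k}+tV_k(K_1)^{1/k},\qquad t\in[0,1];
$$
see \cite[Chapter 7]{Schneider}. One may try to strengthen this by making the body on the left smaller. If $K_0$ and $K_1$ contain the origin in their interiors and have support functions $h_0$ and $h_1$, their \emph{$p$-combination} is
$$
(1-t)\cdot K_0+_pt\cdot K_1=\big\{z\in\R^n\colon\langle z,y\rangle\le\big((1-t)h_0(y)^p+th_1(y)^p\big)^{1/p}\ \ \forall\,y\in\sfe\big\},
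$$
where for $p=0$ the $p$-mean is read as $h_0^{1-t}h_1^t$. This operation is due to Firey \cite{Firey} for $p\ge1$, and to B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} for $0\le p<1$.

It was conjectured in \cite{BLYZ}, and proved there for $n=2$, that the volume of origin symmetric bodies is log-concave under $0$-combinations. Local results were obtained in \cite{CLM,CL,KM}, and a recent preprint \cite{OpenAI} presents a proof in every dimension. For $2\le k\le n-1$ no such global statement is possible: the $p$-Brunn-Minkowski inequality for $V_k$ has symmetric counterexamples for small $p$ \cite{BCPR}, and in fact for every $p\in[0,1)$ \cite{PS}.

\medskip

The main result of Bianchini, Colesanti, Pagnini and Roncoroni \cite[Theorems 1.2 and 1.3]{BCPR} is that the inequality survives near the unit ball $B_n$. Our purpose is to give a simpler proof of it. We state first the case $p=0$, writing $\K^n_{0,s}$ for the class of origin symmetric convex bodies with non-empty interior.

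\begin{theorem}\label{thm log}
Let $2\le k\le n$. There is $\eta=\eta(n)>0$ such that every $K\in\K^n_{0,s}$ of class $C^{2,+}$ with $\|1-h_K\|_{C^2(\sfe)}\le\eta$ satisfies
\begin{equation}\label{log BM}
V_k((1-t)\cdot B_n+_0t\cdot K)\ge V_k(B_n)^{1-t}\,V_k(K)^t,\qquad t\in[0,1].
\end{equation}
For $t\in(0,1)$, equality occurs exactly when $K$ is a dilate of $B_n$.
\end{theorem}

\begin{theorem}\label{thm p}
Let $k$ and $K$ be as in Theorem \ref{thm log}, and let $p\in(0,1)$. Then
\begin{equation}\label{p BM}
V_k((1-t)\cdot B_n+_pt\cdot K)^{p/k}\ge(1-t)V_k(B_n)^{p/k}+tV_k(K)^{p/k},\qquad t\in[0,1].
\end{equation}
For $t\in(0,1)$, equality occurs exactly when $K$ is a dilate of $B_n$.
\end{theorem}

Three proofs are known to us. In \cite{BCPR}, following \cite{CLM,CL}, the second variation of $\log V_k$ is shown to be negative at the ball, and its sign is propagated by estimating the third variation. Patsalos and Saroglou \cite{PS} adapt the method of Kolesnikov and Milman \cite{KM} and control the first even eigenvalue of an elliptic operator attached to the body. Ding, Gao and Li \cite{DGL} derive stability estimates for $C^3$ bodies by expanding mixed discriminants. The last two papers go further in directions which we do not pursue: both bodies may vary, some negative $p$ are allowed, and in \cite{DGL} symmetry is relaxed to a centering condition. All three proofs write $V_k$ as an integral of a symmetric function of the radii of curvature, differentiate it at least twice, and use the integration by parts identities for such integrals.

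Our proof dispenses with this calculus. By Kubota's formula, $V_k$ is an average of $\rho^k$, where $\rho$ is the length of a ray inside a $k$-dimensional projection of the body. Along the $0$-combination, $\log\rho$ is a minimum of affine functions of $t$. A single differentiation of this minimum gives the concavity deficit of $\rho^k$, ray by ray, in terms of $\log h_K$ and its gradient. The average of the deficit is positive by the Poincar\'e inequality for even functions. The whole argument is Lemma \ref{ray lemma} together with Section \ref{section proofs}.

\medskip

Second derivatives of $h_K$ play so small a role that the assumption on them can be removed. The following statement appears to be new for $k<n$. It is not needed for the two theorems above.

\begin{theorem}\label{thm Hausdorff}
Let $2\le k\le n$. There is $\delta=\delta(n)>0$ such that \eqref{log BM} and \eqref{p BM}, with their equality conditions, hold for every $K\in\K^n_{0,s}$ with $(1-\delta)B_n\subseteq K\subseteq(1+\delta)B_n$.
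\end{theorem}

Several ingredients are borrowed. The normalization of $\log h_K$ and the use of the even Poincar\'e inequality come from \cite{CLM,CL,BCPR}, and the passage from $p=0$ to $p>0$ is the usual homogeneity argument \cite{BLYZ}. The logarithm of a radial function is treated as an infimum convolution by Oliker \cite{Oliker}, and its derivative along a family of Wulff shapes is computed by Huang, Lutwak, Yang and Zhang \cite{HLYZ}. Dividing by $t$ before differentiating is Herbst's device; Bobkov, Gentil and Ledoux \cite{BGL} use a similar argument for infimum convolutions. What we add is the application of these ideas inside the projections of the body.

\medskip

\noindent{\bf Organization of the paper.} Sections \ref{section preliminaries} and \ref{section intrinsic} list the classical facts that we use. Section \ref{section ray} contains the estimate along a ray, from which Theorems \ref{thm log} and \ref{thm p} are deduced in Section \ref{section proofs}. Theorem \ref{thm Hausdorff} is the subject of Section \ref{section Hausdorff}.

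\section{Preliminaries}\label{section preliminaries}

\subsection{Notations}

Let $\sigma$ be the uniform probability measure on $\sfe$ and $\|\cdot\|_2$ the norm of $L^2(\sigma)$. The spherical gradient, Hessian and Laplacian are $\nabla$, $\nabla^2$ and $\Delta$, and $\|f\|_{C^2(\sfe)}$ is the largest of the suprema of $|f|$, $|\nabla f|$ and $|\nabla^2f|$. An equivalent norm would only change the value of $\eta$. Throughout, $0<\eps\le1/2$, and $O(\eps)$ stands for a quantity bounded in absolute value by $C\eps$, where $C$ depends only on $n$.

If $E$ is a linear subspace and $x\in\sfe\cap E$, then $\nabla_Ef(x)$ is the orthogonal projection of $\nabla f(x)$ onto $E$. This is the gradient of the restriction of $f$ to the great sphere $\sfe\cap E$. The Hessian of the restriction is the restriction of $\nabla^2f$, because great spheres are totally geodesic.

\subsection{Convex bodies and Wulff shapes}

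The \emph{Wulff shape} of a positive continuous function $f$ on $\sfe$ is
$$
K[f]=\{z\in\R^n\colon\langle z,y\rangle\le f(y)\ \ \forall\,y\in\sfe\}.
$$
It increases with $f$, and $K[\lambda f]=\lambda K[f]$ for $\lambda>0$. A body is of class $C^{2,+}$ if it has $C^2$ boundary with positive Gauss curvature. We recall from \cite[Section 2.5]{Schneider} that $f$ is the support function of such a body, necessarily $K[f]$, if and only if $f\in C^2(\sfe)$ and
\begin{equation}\label{convexity}
f''+f>0\quad\text{along every great circle parametrized by arc length.}
\end{equation}

\subsection{The Poincar\'e inequality for even functions}

\begin{proposition}\label{Poincare}
If $\psi\in C^1(\sfe)$ is even and $\int\psi\d\sigma=0$, then $2n\|\psi\|_2^2\le\|\nabla\psi\|_2^2$.
\end{proposition}

Indeed, only spherical harmonics of degree $\ell\ge2$ occur in $\psi$, and the corresponding eigenvalues of $-\Delta$ are $\ell(\ell+n-2)\ge2n$.

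\section{Intrinsic volumes}\label{section intrinsic}

Fix $k\in\{2,\dots,n\}$. A \emph{flag} is a pair $(x,E)$, where $E$ is a $k$-dimensional subspace of $\R^n$ and $x\in\sfe\cap E$. Let $\mu$ be the $O(n)$-invariant probability measure on the set $\Omega$ of flags. It can be obtained by choosing $E$ uniformly and then $x$ uniformly in $\sfe\cap E$. Equivalently, one chooses $x$ according to $\sigma$ and then $E\cap x^\perp$ uniformly among the $(k-1)$-dimensional subspaces of $x^\perp$.

Let $L$ be a convex body with the origin in its interior, and let $\rho_L(x,E)$ be the largest $r$ such that $rx$ lies in the orthogonal projection $L|E$. The support function of $L|E$ is the restriction of $h_L$ to $E$, so
\begin{equation}\label{radial}
\rho_L(x,E)=\min\Big\{\frac{h_L(y)}{\langle x,y\rangle}\colon y\in\sfe\cap E,\ \langle x,y\rangle>0\Big\}.
\end{equation}
Kubota's formula \cite[Section 5.3]{Schneider} says that $V_k(L)$ is a constant, depending on $n$ and $k$, times the mean over $E$ of the $k$-dimensional volume of $L|E$. In polar coordinates it reads
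\begin{equation}\label{Kubota}
W(L):=\frac{V_k(L)}{V_k(B_n)}=\int_\Omega\rho_L(x,E)^k\d\mu .
\end{equation}

For fixed $x$, the orthogonal projection of $x^\perp$ onto $E\cap x^\perp$ has trace $k-1$. By invariance its mean is therefore $\beta$ times the identity, where $\beta=(k-1)/(n-1)$. Hence, for $f\in C^1(\sfe)$,
\begin{equation}\label{mean gradient}
\int_\Omega|\nabla_Ef(x)|^2\d\mu=\beta\,\|\nabla f\|_2^2 .
\end{equation}

\section{Perturbations along a ray}\label{section ray}

Let $\psi\in C^1(\sfe)$ satisfy $|\psi|\le\eps$ and $|\nabla\psi|\le\eps$. Fix a flag $(x,E)$ and set
\begin{equation}\label{def g}
g(t)=\min\big\{t\psi(y)-\log\langle x,y\rangle\colon y\in\sfe\cap E,\ \langle x,y\rangle>0\big\},\qquad t\in[0,1].
\end{equation}
By \eqref{radial}, $e^{g(t)}=\rho_L(x,E)$ whenever $e^{t\psi}$ is the support function of a body $L$. The minimum is attained, since $-\log\langle x,y\rangle\to\infty$ as $\langle x,y\rangle\to0$. As a minimum of $\eps$-Lipschitz functions of $t$, the function $g$ is Lipschitz.

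\begin{lemma}\label{ray lemma}
Let $t\in(0,1)$, let $y$ be a minimizer in \eqref{def g}, let $\theta$ be the angle between $x$ and $y$, and put $a=|\nabla_E\psi(y)|$. Then
\begin{equation}\label{angle}
\theta\le\tan\theta=ta,\qquad\Big|\frac{g(t)}t-\psi(x)\Big|\le\eps a .
\end{equation}
If $g$ is differentiable at $t$, then
\begin{equation}\label{derivative}
\frac{d}{dt}\,\frac{e^{kg(t)}-1}{t}=\frac k2\big(k\psi(x)^2-a^2\big)+O(\eps)\big(\psi(x)^2+a^2\big).
\end{equation}
\end{lemma}

\begin{proof}
At the minimizer, $t\nabla_E\psi(y)$ equals the gradient of $\log\langle x,\cdot\rangle$, which has length $\tan\theta$. Thus $\tan\theta=ta$. Since $x$ is a competitor in \eqref{def g} and $-\log\langle x,y\rangle\ge0$,
$$
t\psi(x)\ge g(t)\ge t\psi(y)\ge t\psi(x)-t\eps\theta .
$$
This proves \eqref{angle}, and also shows that $|g(t)|\le\eps$.

The affine function $\tau\mapsto\tau\psi(y)-\log\cos\theta$ touches $g$ from above at $t$. Hence $g'(t)=\psi(y)$, and
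$$
tg'(t)=g(t)+\log\cos\theta=g(t)-\tfrac12\log(1+t^2a^2).
$$
Writing $s=kg(t)$, we obtain
$$
t^2\,\frac{d}{dt}\,\frac{e^{kg(t)}-1}{t}=\big(se^s-e^s+1\big)-\frac k2\,e^s\log(1+t^2a^2).
$$
As $|s|\le k\eps$ and $a\le\eps$, the right-hand side equals
$$
\frac{s^2}2\,\big(1+O(\eps)\big)-\frac k2\,t^2a^2\big(1+O(\eps)\big).
$$
By \eqref{angle}, $s=kt\,\big(\psi(x)+O(\eps)a\big)$. Substituting this and dividing by $t^2$ gives \eqref{derivative}.
\end{proof}

\section{Proof of Theorems \ref{thm log} and \ref{thm p}}\label{section proofs}

We write $K_t=(1-t)\cdot B_n+_0t\cdot K=K[h_K^t]$, so that \eqref{log BM} becomes $W(K_t)\ge W(K)^t$.

\begin{proof}[Proof of Theorem \ref{thm log}]
Replacing $K$ by $\lambda K$ multiplies both sides of \eqref{log BM} by $\lambda^{kt}$. We may therefore assume that $h_K=e^\psi$, where $\psi$ is even, has mean zero, and satisfies $\|\psi\|_{C^2(\sfe)}\le\eps$; here $\eps$ is as small as we wish if $\eta$ is small. Along a great circle,
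$$
(e^{t\psi})''+e^{t\psi}=e^{t\psi}\big(1+t\psi''+t^2\psi'^2\big)>0 .
$$
So, by \eqref{convexity}, $e^{t\psi}$ is the support function of $K_t$, and $\rho_{K_t}(x,E)=e^{g(t)}$.

Fix a flag $(x,E)$. The function $|\nabla_E\psi|$ is $\eps$-Lipschitz on $\sfe\cap E$, so in Lemma \ref{ray lemma}
\begin{equation}\label{C2 step}
\big|\,a-|\nabla_E\psi(x)|\,\big|\le\eps\theta\le\eps a .
\end{equation}
We may thus replace $a$ by $|\nabla_E\psi(x)|$ in \eqref{derivative}, after which the main term does not depend on $t$. For $0<t<1$, integrate over $[t,1]$, where $(e^{kg(\tau)}-1)/\tau$ is Lipschitz, and multiply by $-t$. The result is
$$
\rho_{K_t}^k-(1-t)-t\rho_K^k=t(1-t)\Big[\frac k2\big(|\nabla_E\psi|^2-k\psi^2\big)+O(\eps)\big(\psi^2+|\nabla\psi|^2\big)\Big]
$$
at every flag $(x,E)$. Now average over $\Omega$. By \eqref{Kubota}, \eqref{mean gradient} and Proposition \ref{Poincare},
$$
W(K_t)-(1-t)-tW(K)\ge t(1-t)\Big[\frac k2\Big(\frac{k-1}{n-1}-\frac k{2n}\Big)+O(\eps)\Big]\|\nabla\psi\|_2^2 .
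$$
Since $k-1\ge k/2$, the square bracket is positive once $\eps$ is small enough in terms of $n$. Consequently
$$
W(K_t)\ge1-t+tW(K)\ge W(K)^t,
$$
and the first inequality is strict unless $\psi\equiv0$, that is, unless $K$ is a dilate of $B_n$. If $K$ is such a dilate, or if $t\in\{0,1\}$, then \eqref{log BM} is plainly an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm p}]
Put $\lambda=W(K)^{1/k}$, $m=1-t+t\lambda^p$ and $s=t\lambda^p/m\in[0,1]$. By the arithmetic-geometric mean inequality,
$$
1-t+th_K^p=m\big(1-s+s\,(h_K/\lambda)^p\big)\ge m\,(h_K/\lambda)^{sp}.
$$
Hence $(1-t)\cdot B_n+_pt\cdot K$ contains $m^{1/p}\lambda^{-s}K_s$, and Theorem \ref{thm log} gives
$$
W\big((1-t)\cdot B_n+_pt\cdot K\big)\ge m^{k/p}\,W(K)^{-s}\,W(K_s)\ge m^{k/p}.
$$
This is \eqref{p BM}. If $t\in(0,1)$ then $s\in(0,1)$, so the last inequality is strict unless $K$ is a dilate of $B_n$. For a dilate of $B_n$ the two sides of \eqref{p BM} coincide.
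\end{proof}

\section{Proof of Theorem \ref{thm Hausdorff}: Hausdorff neighborhoods}\label{section Hausdorff}

The bound on $\nabla^2\psi$ was used twice above: to see that $e^{t\psi}$ is a support function, and in \eqref{C2 step}. The first point also follows from the convexity of $K$. For the second, an estimate in the mean is enough.

\begin{proof}[Proof of Theorem \ref{thm Hausdorff}]
Let $\psi=\log h_K-\int\log h_K\d\sigma$. We shall prove that
\begin{equation}\label{stability}
W(K[e^{t\psi}])\ge1-t+t\,W(K[e^\psi])+\frac{t(1-t)}n\,\|\psi\|_2^2,\qquad t\in[0,1].
\end{equation}
As in Section \ref{section proofs}, this implies \eqref{log BM}, then \eqref{p BM}, and the equality conditions. Both sides of \eqref{stability} are continuous in $\psi$ for the uniform norm, because $W(K[\,\cdot\,])$ is monotone and homogeneous. Moreover, we can approximate $h_K$ uniformly by mollifying it over the rotation group and adding a small positive constant. So, at the cost of halving $\delta$, we may assume that $K$ is of class $C^{2,+}$ and that $h_K\in C^\infty(\sfe)$.

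For $y\in\sfe$ the point $\nabla h_K(y)+h_K(y)y$ belongs to $K$, whence $|\nabla h_K|^2\le(1+\delta)^2-(1-\delta)^2=4\delta$. Thus $|\psi|\le\eps$ and $|\nabla\psi|\le\eps$, with $\eps$ as small as we wish. Rescale $K$ so that $h_K=e^\psi$. Along a great circle,
$$
1+t\psi''+t^2\psi'^2=t\,(1+\psi''+\psi'^2)+(1-t)(1-t\psi'^2)>0,
$$
by \eqref{convexity} applied to $h_K$. Therefore $K_t$ has support function $e^{t\psi}$, and $K_t$ and its projections are of class $C^{2,+}$. The minimizer $y$ in \eqref{def g} is the outer unit normal of $K_t|E$ at $e^{g(t)}x$. It is then unique, and depends continuously on $(t,x,E)$. It follows that $g$ is of class $C^1$ in $t$ and in $x$, and that its derivatives are computed with $y$ held fixed.

Fix $t\in(0,1)$ and regard $u=g(t)/t$ and $a$ as functions on $\Omega$. We now write $\|\cdot\|_2$ for the norm of $L^2(\mu)$, which agrees with the previous one on functions of $x$. By \eqref{angle},
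$$
|\nabla_Eu|=\frac{\tan\theta}t=a,\qquad|u-\psi|\le\eps a,
$$
where the gradient is taken in $x\in\sfe\cap E$. Let $\varphi$ be the smooth even solution of $-\Delta\varphi=\psi$ with mean zero. Proposition \ref{Poincare} and Bochner's formula give, respectively,
$$
\|\nabla\varphi\|_2^2\le\frac1{2n}\|\psi\|_2^2,\qquad
\|\nabla^2\varphi\|_2^2=\|\psi\|_2^2-(n-2)\|\nabla\varphi\|_2^2\le\|\psi\|_2^2 .
$$
The Laplacian $\Delta_E\varphi$ of $\varphi$ on $\sfe\cap E$ is the trace of $\nabla^2\varphi$ on $E\cap x^\perp$. So it is at most $\sqrt{k-1}\,|\nabla^2\varphi|$ in absolute value, and for fixed $x$ its mean is $\beta\Delta\varphi(x)$. Integrating by parts on each great sphere $\sfe\cap E$ and using \eqref{mean gradient}, we find
\begin{align*}
\beta\|\psi\|_2^2=-\int_\Omega\psi\,\Delta_E\varphi\d\mu
&=\int_\Omega\langle\nabla_Eu,\nabla_E\varphi\rangle\d\mu+\int_\Omega(u-\psi)\,\Delta_E\varphi\d\mu\\
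&\le\Big(\sqrt{\frac{\beta}{2n}}+\eps\sqrt{k-1}\Big)\|a\|_2\,\|\psi\|_2 .
\end{align*}
Since $k/(2n\beta)\le1-1/n$, this yields
$$
k\|\psi\|_2^2\le\Big(1-\frac1n+O(\eps)\Big)\|a\|_2^2 .
$$
Averaging \eqref{derivative} over $\Omega$, we conclude that for small $\eps$
$$
\frac d{dt}\,\frac{W(K_t)-1}t\le\Big(-\frac k{2n}+O(\eps)\Big)\|a\|_2^2\le-\frac1{2n}\|a\|_2^2\le-\frac1n\|\psi\|_2^2 .
$$
Integration over $[t,1]$ gives \eqref{stability}.
\end{proof}

\begin{remark}
For $k<n$ some closeness to the ball is necessary in \eqref{log BM}. As in \cite{BCPR}, this is seen on nearly $k$-dimensional bodies. Let $D=B_n\cap E$ with $\dim E=k$, let $K=D+\tau B_n$, and fix $t\in(0,1)$. Then $K_t$ lies in $(1+\tau)B_n$ and within distance $\tau^t$ of $E$, so $\limsup_{\tau\to0}W(K_t)\le W(D)$. On the other hand $W(K)^t\to W(D)^t$, which exceeds $W(D)$ because $0<W(D)<1$.
\end{remark}

\begin{thebibliography}{99}

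\bibitem{BCPR} C. Bianchini, A. Colesanti, D. Pagnini, A. Roncoroni. \emph{On $p$-Brunn-Minkowski inequalities for intrinsic volumes, with $0\le p<1$.} Math. Ann. (2023); arXiv 2107.01287. Theorem numbers refer to the preprint.

\bibitem{BGL} S. G. Bobkov, I. Gentil, M. Ledoux. \emph{Hypercontractivity of Hamilton-Jacobi equations.} J. Math. Pures Appl. \textbf{80} (2001), 669--696.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang. \emph{The log-Brunn-Minkowski inequality.} Adv. Math. \textbf{231} (2012), 1974--1997.

\bibitem{CL} A. Colesanti, G. Livshyts. \emph{A note on the quantitative local version of the log-Brunn-Minkowski inequality.} Advances in Analysis and Geometry \textbf{2} (2020); arXiv 1710.10708.

\bibitem{CLM} A. Colesanti, G. Livshyts, A. Marsiglietti. \emph{On the stability of Brunn-Minkowski type inequalities.} J. Funct. Anal. \textbf{273} (2017), 1120--1139.

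\bibitem{DGL} S. Ding, J. Gao, G. Li. \emph{Stability of $L^p$-Brunn-Minkowski inequalities for volume and intrinsic volumes.} Preprint; arXiv 2611.41430.

\bibitem{Firey} W. J. Firey. \emph{$p$-means of convex bodies.} Math. Scand. \textbf{10} (1962), 17--24.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, G. Zhang. \emph{Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems.} Acta Math. \textbf{216} (2016), 325--388.

\bibitem{KM} A. Kolesnikov, E. Milman. \emph{Local $L^p$-Brunn-Minkowski inequalities for $p<1$.} Mem. Amer. Math. Soc. \textbf{277} (2022); arXiv 1711.01089.

\bibitem{Oliker} V. Oliker. \emph{Embedding $\mathbb S^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $\mathbb S^n$.} Adv. Math. \textbf{213} (2007), 600--620.

\bibitem{OpenAI} OpenAI. \emph{The logarithmic Brunn-Minkowski conjecture.} Preprint, September 2026; github.com/openai/math.

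\bibitem{PS} K. Patsalos, C. Saroglou. \emph{A note on the $L_p$-Brunn-Minkowski inequality for intrinsic volumes and the $L_p$-Christoffel-Minkowski problem.} arXiv 2411.17896.

\bibitem{Schneider} R. Schneider. Convex bodies: The Brunn-Minkowski theory, second expanded edition, Cambridge University Press, Cambridge, 2013.

\end{thebibliography}

\end{document}
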